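# Tilings of the sphere by a kite and any number of regular polygons with at least four sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the edge-to-edge tilings of the sphere by congruent kites and regular polygons that have a common side length and at least four sides. Any number of different regular polygons may occur. Barish, Cheng and Luk treated the case of a single regular polygon. We show that their list omits an infinite family and one further tiling, and we complete it.

## 1. Introduction and results

All tilings are edge-to-edge tilings of the unit sphere by simple polygons, not necessarily convex, with all vertices of degree at least 3. Angles are in degrees.

A *kite* is a mirror-symmetric quadrilateral with sides $x,x,y,y$, where $x\ne y$. It has an angle $\beta$ between the $x$-sides, an angle $\delta$ between the $y$-sides, and two angles $\gamma$. Put $\mu=2\gamma$. A *kite–regular tiling* consists of congruent kites and of regular polygons with side $x$ and at least four sides, both kinds occurring. The regular polygons need not be congruent.

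**Previous results.** Tilings by congruent kites are classified in [2], and tilings by regular polygons in [3]. Tilings by a rhombus and one regular polygon with at least four sides are treated in [4, 5]. The best previous result on kite–regular tilings is the main theorem of Barish, Cheng and Luk [1]. It states a classification of the *dihedral* ones, in which all regular tiles are congruent.

**What is new.** We remove the dihedral hypothesis (Theorem 1) and correct the dihedral classification (Corollary 2). The proof does not assume any of the classifications above. From [1] we take the parity and counting arguments, Lemma 1, the cosine relation for the half-kite, and the idea of merging the kites around a vertex $\delta^d$. The main new device is the analysis of twisted cycles in Section 5. As in [1], equilateral triangles are not treated, and that case remains open.

### The list

Write $a_m$ for the angle of the convex regular $m$-gon of side $x$, and $c_m=\cos(180/m)$. A symbol such as $4.6.8$ lists the face sizes around each vertex of a map. The regular map with $j$-gonal faces and $d$-valent vertices is $\{j,d\}$, where $j=2$ is allowed.

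A *star* is the union of $d\ge3$ kites around a vertex at which only $\delta$ occurs. It is an equilateral $2d$-gon whose angles alternate between $\beta$ and $\mu$. Call these two values $p\le q$. Joining the centre to alternate corners *cuts* a star into kites in two ways, with $\mu=q$ or with $\mu=p$.

**(R)** Take a uniform tiling $4.4.2d$, $4.6.6$, $5.6.6$, $4.6.8$ or $4.6.10$. Choose a non-empty set of congruent faces with $2d\ge6$ sides, and cut each of them in either way.

**(F)** In the map $m.6.6$, $m=4,5$, let the hexagons be congruent stars, with angles $a_m,p,q$ at every vertex. There is one such tiling for each value of $q-p\in(0,240)$. Cut all stars with $\mu=q$ or all with $\mu=p$, omitting the cases where $\beta=120$.

**(H)** Take a hemisphere, as a regular octagon, and four octants, as stars with $(p,q)=(90,180)$. Cut with $\mu=q$.

**(D)** Start with the Archimedean map $3.4.k.4$, $k=4,5$. Halve each quadrilateral lying between two triangles by joining the midpoints of the sides it shares with them. The triangles become stars with $q=360-2a_4$ and $p=q-a_k$, and all other faces are regular.

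- D1 is the case $k=4$. It consists of a band of 12 squares and two *cupolas*. A cupola is a regular 12-gon made of nine squares and four stars.
- D2 is D1 with one cupola rotated by one step.
- D3 is D1 with one cupola replaced by a single tile.
- D4 is one cupola together with its complement, a non-convex regular 12-gon.
- D5 is the case $k=5$.

Cut all stars with $\mu=q$ or, except in D4, all with $\mu=p$.

**(N)** Take a map from the table and insert a vertex into each side of each marked $d$-gon. The marked faces become stars, their neighbours become regular $m$-gons with angle $a=a_m$, and all other faces are regular. The stars have angle $q=360-a$ at the new vertices. Cut with $\mu=q$. In N1 and N2 we require $j\ge2$, $d\ge3$ and $1/j+1/d>1/2$.

| | Map and marked faces | $m$ | $p$ |
|---|---|---|---|
| N1 | truncation $d.2j.2j$ of $\{j,d\}$; the faces replacing vertices | $3j$ | $360-2a$ |
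| N2 | medial map $d.j.d.j$ of $\{j,d\}$; the faces replacing vertices | $2j$ | $180-a$ |
| N3 | $d$-gonal antiprism, $d\ge4$; both bases | 4 | $360-3a$ |
| N4 | $\{d,3\}$ with edges doubled, $d=4,5$; the $d$-gons | 4 | $120-a$ |
| N5 | $3.4.k.4$, $k=4,5$; the triangles | 6 | $360-2a-a_k$ |
| N6 | $d$-gonal prism, $4\le d\le9$; one base | 5 | $a_d=360-2a$ |
| N7 | a square, surrounded by four pentagons, then four triangles, closed by one marked quadrilateral | 4 | $a_5-a_4$ |

**(Z)** For even $m\ge6$, halve the side faces of an $m$-gonal prism by an equatorial cycle of $y$-edges. This gives two regular $m$-gons and $2m$ kites, with vertices $a_m\beta^2$, $a_m\gamma^2$, $\gamma^2\delta^2$.

**(B)** For $6\le n\le9$, take two caps, each a regular $n$-gon surrounded by $n$ regular pentagons. Join the outermost pentagon vertices by a zigzag of $2n$ $y$-edges. This creates $2n$ kites, and the vertices are $a_na_5^2$, $\beta a_5^2$, $\gamma^2\delta a_5$.

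**Theorem 1.** *The kite–regular tilings are exactly those in (R), (F), (H), (D), (N), (Z) and (B). Once the stated choices are made, each is unique up to isometry.*

**Corollary 2.** *The dihedral kite–regular tilings are those listed in [1], together with exactly the following.*

1. *For each $d\ge3$ with $d\ne4$, an equatorial band of $d$ regular hexagons with $d$ kites at each pole. Here $\cos(a_6/2)=c_d/2$.*
2. *One face of the regular dodecahedral tiling and its five neighbours, together with five kites having $\beta=\gamma=120$ and $\delta=72$.*

**Corollary 3.** *Outside (R), exactly 17 kite–regular tilings use more than one regular polygon, and each uses exactly two. No kite–regular tiling uses more than three.*

## 2. Tools

### Trigonometry

A regular $m$-gon with side $x$ and angle $a$ satisfies $\sin\frac a2\cos\frac x2=c_m$ and $a>180-360/m$. So its angle determines it, and
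$$90<a_4<a_5<\cdots,\qquad a_5>108,\qquad a_6>120.$$
For $k,l,m\ge4$ the sum $a_k+a_l+a_m$ increases with $x$. It takes the value 360 if and only if $1/k+1/l+1/m>1/2$. The half-angles are then the angles of a plane triangle with sides $c_k,c_l,c_m$, so
$$\cos\frac{a_m}2=\frac{c_k^2+c_l^2-c_m^2}{2c_kc_l}.\tag{1}$$

Around a vertex the edge length changes exactly at the angles $\gamma$. These therefore occur in pairs, and $\gamma<180$. The half-kite is a triangle with angles $\beta/2,\mu/2,\delta/2$, so
$$\beta+\mu+\delta>360,\tag{2}$$
$$\cos\frac\delta2+\cos\frac{\beta-\mu}2=2\sin\frac\beta2\sin\frac\mu2\cos^2\frac x2.\tag{3}$$
Conversely, $x$ and any $\beta,\mu\in(0,360)$ determine such a triangle, and $x=y$ exactly when $\beta=\delta$. If $\mu=360-a$ with $a=a_m$, then (3) becomes
$$\cos\frac\delta2=\cos\frac{\beta+a}2+2c_m^2\,\frac{\sin(\beta/2)}{\sin(a/2)}.\tag{4}$$

Decimals below are rounded values of explicit expressions. For comparison, $c_3,\dots,c_9$ are $0.5,\ 0.707,\ 0.809,\ 0.866,\ 0.901,\ 0.924,\ 0.940$.

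### Vertices

A vertex is either $\delta^d$, or is divided by its $x$-edges into angles $\beta$, regular angles, and *fans* $\gamma\delta^k\gamma$ with $k\ge0$. We record a fan as $\mu\delta^k$. A vertex is then a word whose *letters* are $\beta,\mu,\delta$ and regular angles. If some of its letters are known, the *remainder* is 360 minus their sum. We use the following facts freely.

- By (2), no vertex contains both $\beta$ and $\delta$.
- At the two ends of an $x$-edge, a regular tile contributes the same letter, while a kite contributes $\beta$ at one end and $\mu$ at the other.
- *Counting.* The letters $\beta,\mu,\delta$ occur equally often in total. So if a vertex has more of one than of another, some vertex has the reverse inequality.
- A vertex whose letters all exceed 90 has at most three letters.

Given a vertex of a square or pentagon, we call the opposite vertex or side *far*.

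**Lemma 1.** *Neither $\mu\delta$ nor $\beta\mu$ is a complete vertex.*

*Proof.* Suppose $\mu\delta$ is a vertex. Then every vertex containing $\mu$ and $\delta$ is $\mu\delta$. Call a kite good if its $\delta$ lies at such a vertex. All three tiles at such a vertex are good, and both angles $\gamma$ of a good kite lie at such vertices. So all neighbours of a good kite are good, and there is no regular tile. For $\beta\mu$, exchange $x$ and $y$. ∎

Hence every vertex containing $\beta$ has at least three letters.

A *ring* consists of $n$ congruent squares or regular pentagons lining one side of a closed path of $2n$ edges. Each takes up two consecutive edges of the path, and consecutive ones share the edge that leaves the path between them. Let $a$ be their angle. Squares in a ring close up around a common vertex, so $na=360$. The fifth sides of pentagons in a ring bound a regular $n$-gon with angle $360-2a$.

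**Lemma 2.** *A ring with $a<120$ consists of pentagons and has $6\le n\le9$. If a tiling contains such a ring, then $(\beta,\mu,\delta)$ is none of the three triples below.*

*Proof.* The equation $na=360$ is impossible for $90<a<120$. For pentagons, $a_n=360-2a>a_5$ and $2/5+1/n>1/2$, so $6\le n\le9$. By (1), $\cos\frac a2=c_n/(2c_5)$. The left side of (3) minus the right side then has the following non-zero values.

| $(\beta,\mu,\delta)$ | $n=6$ | $7$ | $8$ | $9$ |
|---|---|---|---|---|
| $(360-2a,\ a,\ 360-2a)$ | 0.018 | −0.098 | −0.179 | −0.236 |
| $(180-a,\ 360-a,\ a/2)$ | 0.047 | 0.005 | −0.024 | −0.045 |
| $(180-a/2,\ 360-2a,\ a)$ | 0.080 | 0.003 | −0.051 | −0.090 |

∎

## 3. Existence and uniqueness

Glue spherical polygons according to a map on the sphere, with angle sum 360 at every vertex. The result is a closed simply connected surface of curvature 1, hence the unit sphere. So for each entry it suffices to solve (3) together with the vertex equations, and to check that $\beta\ne\delta$. For stars, $\delta=360/d$.

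**(R), (H).** Existence is clear. We have $\beta>120\ge\delta$ in (R), and $(\beta,\delta)=(90,120)$ in (H).

**(F).** The rotation group of $m.6.6$ has two orbits of hexagon corners. Label them $p$ and $q$; the two choices are mirror images. With $t=\cos\frac{a_m}2$ and $\tau=\cos\frac{q-p}2$, equation (3) reads
$$\tau+\frac12=\frac{c_m^2\,(t-\frac12)}{\sin^2(180/m)-t^2}.$$
By (2), $a_m<120$, so $\frac12<t<\sin(180/m)$. On this interval the right side increases from 0 to $\infty$. Thus $q-p<240$, and each such value gives one solution. Also $\tau>-t$, which gives $p>0$.

**N1–N4.** Equation (4) becomes, respectively,
$$c_d=(4c_m^2-1)\cos\tfrac a2,\qquad c_d=2c_m^2\cot\tfrac a2,\qquad c_d=1+\cos a,\qquad c_d=\tfrac{\sqrt3}2\cot\tfrac a2.\tag{5}$$
Each right side is monotone in $a$. The first two equations have a solution with $180-360/m<a<180$ exactly when $c_d<\sin(180/j)$, that is, when $1/j+1/d>1/2$. The last two require $90<a<120$, which gives $d\ge4$ and $d\in\{4,5\}$ respectively.

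In the three infinite families, $p-\delta$ increases with $d$ and changes sign without vanishing. The relevant pairs $(d,p)$ are:

- $(4,82.8)$ and $(5,95.4)$ for N1 with $j=2$;
- $(4,70.5)$ and $(5,77.9)$ for N2 with $j=2$;
- $(5,57.0)$ and $(6,66.9)$ for N3.

For $j\ge3$ we have $p<80$ in N1 and $p<60$ in N2. In N4 we have $p<30$. So $p<\delta$ in these cases, except in N1 with $(j,d)=(3,5)$, where $p\approx74.5\ne72$.

**N6, N7.** The equations $2a_5+a_d=360$ and $2a_5+a_4=360$ respectively determine $x$. Equation (4) then follows from (1) and the identity $4c_5^2-1=2c_5$; see the first equation of (5), and (6) below. We have $p>90\ge\delta$ in N6 and $p<90=\delta$ in N7.

**N5, (D).** Here $p$ and $q$ are functions of $x$, and (3) defines $\cos(\delta/2)$. As $x\to0$, this tends to $\sin(180/k)>\frac12$. As $x$ increases until $p$ vanishes, it tends to $-\cos(q/2)<\frac12$. So some $x$ gives $\delta=120$.

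In N5, D1 and D5 the symmetries of the map are isometries. Their mirrors cut the sphere into triangles with angles $90,60,180/k$. One side of such a triangle is a sum of inradii of regular tiles, and these increase with $x$. So $x$ is unique. The tilings D2–D4 are obtained from D1. Finally, $p<90$ and hence $q>150$, so $\beta\ne\delta$.

**(Z).** Here $\delta=a_m/2$ and $\beta=\gamma=180-\delta$. Equation (4) becomes $\sin\delta-\cos\delta=\cos(360/m)$. In the interval $90-180/m<\delta<90$ this has no solution for $m=4$, and exactly one for $m>4$. Clearly $\beta>\delta$.

**(B).** The equation $2a_5+a_n=360$ determines $x$ and $\beta=a_n$. The last vertex equation says that the kite has area $\beta+\mu+\delta-360=\beta-a_5>0$. As $\gamma$ grows from 0 to 180, the area increases from 0 to $2\beta$. So there is exactly one solution. It has $\beta\ne\delta$ by the first row of Lemma 2.

It remains to show that the list is complete. Call a $y$-edge *twisted* if $\gamma$ meets $\delta$ at one of its ends, and hence at both.

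## 4. Tilings without twisted edges

Here every $\delta$ lies at a vertex $\delta^d$, so the kites group into stars. Erase the $y$-edges; this may create vertices of degree 2. By (2),
$$p+q>360-360/d\ge240.$$

Suppose $p=q$, so that all tiles are regular. A vertex of degree 2 would make two tiles complementary and put $\beta$ at a vertex of degree 2. So all vertices have degree 3. The ends of an edge share two angles and hence the third, so all vertices have the same type $k.l.m$. Going round an odd face shows that the other two sizes are equal. Since $1/k+1/l+1/m>1/2$ and some face is a $2d$-gon, the type is one of those in (R). Each vertex determines its neighbours, so the tiling is the uniform one.

From now on $p<q$, so $q>120$ and $p+2q>360$.

### 4.1. If $q\ne180$, no vertex contains $qq$

Otherwise the remainder $a=360-2q$ is smaller than both $p$ and 120. It is therefore the angle of a square or pentagon $P$, and all letters exceed 90. The two adjacent vertices of $P$ contain $ap$. Their remainder $\theta=2q-p>q$ must be regular.

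If $P$ is a square, its far vertex contains $\theta a\theta$, which exceeds 360. If $P$ is a pentagon, both ends of its far side have remainder $p$. The tile across that side is then regular with angle $p>a_5$, so $p>120$. The edge between the two original stars ends at a vertex containing $pp$. Its remainder lies strictly between $a_5$ and 120, which is impossible.

It follows that for $q\ne180$ no two letters $p$ are adjacent.

### 4.2. If a vertex contains $p$ and $q$, we have (F) or $(p,q)=(90,180)$

The remainder at this vertex lies in $(0,120)$. If $q=180$, then $p>60$, and the vertex is $qpp$ or $qpa$ with $a$ regular. If $q\ne180$, it is $qpa$ or $qpap$, by 4.1. In the last case, a side of the regular tile leads to a vertex where $q$ and $a$ are adjacent. The remainder $2p<60$ there requires two adjacent letters $p$, a contradiction.

So we may assume that $pqa$ is a vertex. Then $a<360/d$, so $d=3$ and $a\in\{a_4,a_5\}$. Every vertex containing $p$ and $q$ is $pqa$.

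If $p\le90$, every vertex containing $qa$ is also $pqa$. Going round the regular tile at such a vertex shows that all its vertices are $pqa$. The edge between the two stars also ends at $pqa$. By connectedness, all vertices are $pqa$.

If $p>90$, then $q<180$ and every vertex of a star has degree 3. Indeed, a reflex neighbour would leave a remainder $q-p<90$ at a $p$-corner. Add the angles of the six neighbours of a star, first at its $p$-corners and then at its $q$-corners. The two sums differ by $3(q-p)$. A regular neighbour contributes 0 to this difference, and a star contributes $q-p$. So exactly three neighbours are stars. No two of them are consecutive, by 4.1. Again all vertices are $pqa$.

Shrinking the regular tiles to points gives $\{3,4\}$ or $\{3,5\}$. This is (F), which we now set aside.

### 4.3. The case $q=180$

Let a regular tile border a star. At the $q$-end of the common edge there is no $p$, by 4.2, so the tile is a hemisphere. At the $p$-end, the next tile after the star cannot be another hemisphere, so it is a star. As $p>60$, this forces $p=90$ and $d=3$. The stars are octants, and going round the equator gives (H).

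In the remaining cases no two stars share an edge, and no vertex contains $q$ together with another star angle.

### 4.4. The case $q<180$

Here $p>60$. Let $b,b',b''$ denote regular angles. A $q$-vertex is $qbb'$, or $qr$ with $r=360-q$ reflex. A $p$-vertex is $pbb'$, $pbpb'$ or $pbb'b''$. It cannot be $pb$, since then $q+b>360$.

If $p\ge90$, no star has a reflex neighbour, and all star vertices have degree 3. Adding the neighbours' angles as in 4.2 would give $p=q$. So $p<90$, $q>150$ and $d=3$. A $p$-vertex has at most one reflex angle, so some vertex $qbb'$ exists. Since $b+b'<210$, the pair $b,b'$ is $a_4,a_5$ or $a_4,a_4$.

Suppose it is $a_4,a_5$. Then $q<162$, $p>78$ and $a_5<120$. No star has a reflex neighbour, since $r+p+a_4>360$. So all neighbours of stars are squares or pentagons. The bounds then force any $p$-vertex with a pentagon to be $pa_4pa_5$. The far vertex of the square there contains $a_5a_4a_5$. Its remainder $q-a_5$ lies in $(30,54)$, which is impossible.

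So $q=360-2a$ with $a=a_4<105$. At a vertex $papa$, the far vertex of either square would contain $aaa$, with impossible remainder $2p-a\in(0,p)$. Hence every $p$-vertex is $apab$ or $rpa$. Here $b=q-p<120$, and $b=a$ if $rpa$ occurs. Call the two squares at a vertex $qaa$ a *domino*.

**Claim.** *If $b=a$, a regular polygon with angle $q$ that is a union of tiles is a single tile or a cupola.*

If it is not a tile, each corner is filled by $q$, or by $p$ and $a$. So its boundary is lined by stars, taking two sides each, alternating with squares. Each such square is half of a domino lying between two stars. These dominoes end at the third $p$-corners of the stars, where the remainder is $a$. The hole that is left is thus one square, and there are four stars. This proves the claim.

If $r$ occurs, apply the claim to the complement of the reflex tile to get D4. Assume now that $r$ does not occur.

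If the middle edge of every domino has $qaa$ at both ends, each domino lies between two stars and two tiles with angle $b=a_k$. Regard the stars as vertices and the dominoes as edges. This gives the map $\{k,3\}$, so we have D1 or D5.

Otherwise some middle edge joins $u_0=qaa$ to a vertex $w_0$ that is $aa\ell$, with $\ell=q$ regular, or is $apaa$.

In the first case the next vertex of the $\ell$-tile contains $a,b,\ell$, so $b=a$. Every vertex of that tile is then $aa\ell$, and it is surrounded by a band of squares.

In the second case $b=a$ as well. We build a strip of squares $Q_i=u_{i-1}u_iw_iw_{i-1}$, starting with the half $Q_1$ of the domino that borders the star at $w_0$.

- The vertex $w_1$ is a $q$-vertex, which gives $Q_2$.
- The vertices $u_1,w_2$ are $p$-vertices. This gives $Q_3$ and squares across $u_1u_2$ and $w_2w_3$.
- Now $u_2$ contains three squares, so it is a $p$-vertex whose star borders $Q_3$.
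- Hence $u_3$ is a $q$-vertex, which gives $Q_4$. Then $w_3$ is a $p$-vertex whose star borders $Q_4$.

This is the starting configuration again, so the strip closes up into a band.

In both cases each side of the band is a regular polygon with angle $q$. The claim gives D1, D2 or D3.

### 4.5. The case $q>180$

Every $q$-vertex is $qa$, for a fixed $a=a_m<180$. Call it a *tip*. Tips have degree 2, so $\mu=q$ and $\beta=p$. Every side of a star has a tip at one end, so every $p$ lies between two letters $a$. In cyclic order, a $p$-vertex is one of
$$apa,\qquad apap,\qquad apapa,\qquad apapap,\qquad apab\quad(b\text{ regular}).$$

**Type $apapa$ does not occur.** Here $a<120$. If $m=5$, put $s=\sin(a/4)$. Then (4) gives $c_d=c_5^2/s-(4c_5^2-1)s$. This decreases from $c_4$ to $c_3$ on the open interval $108<a<120$, so there is no solution.

If $m=4$, two squares at the vertex share an edge, with other end $w$. In each of them $w$ is opposite a tip. Their other sides at $w$ have no tip, so they border regular tiles. Thus $w$ is $aa\theta$ with $\theta=a+2p$ regular. The next vertex of either square contains $apa$ and $\theta$, which is too much.

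**Type $apapap$.** If $m=5$, then $0<p<12$, and (4) gives $0.5<c_d<0.67$, which is impossible. So $m=4$. Each square at this vertex has two tips. Its far vertex contains $pap$, so it has the same type. Hence all vertices are tips or $apapap$. With (5), this gives N4.

**Type $apap$.** The angle sums exclude all other types. Every edge then separates a star from an $m$-gon, and $m=2j$. Erasing the tips gives the medial map of $\{j,d\}$. This is N2.

**Type $apa$.** Again all other types are excluded. The edge between the two $m$-gons ends at $apa$, or at $aaa_k$ with $a_k=p$. If it always ends at $apa$, the neighbours of each $m$-gon repeat the pattern star, star, $m$-gon. So $m=3j$ and we get N1.

Otherwise $m\le7$, and (1) and (5) give $c_d=(4c_m^2-1)c_k/(2c_m)$. For $(m,k)=(6,4),(6,5),(7,4)$ this equals $0.816,\ 0.934,\ 0.882$, none of which is a $c_d$. For $m=4,5$ the star is surrounded by a ring. Squares give $d=3$ and $a=120=\beta=\delta$, which is excluded. Pentagons enclose a regular $d$-gon, which is the tile with angle $a_k$. This is N6.

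**Type $apab$.** We may now assume that this is the only type. Put $b=a_k$, and note that $m\le7$. At such a vertex $v$, let $P$ be an $m$-gon next to $p$. Let $vw$ be the side it shares with the $k$-gon. Then $w$ is either $apab$, or $aba_l$ with $a_l=a+p$ and so $l>m$. In the latter case
$$\sin\tfrac p2\sin\tfrac b2=\sin^2\tfrac{a_l}2-\sin^2\tfrac a2,$$
so (1) and (4) give
$$c_d=\frac{c_k^2+(4c_m^2-1)(c_l^2-c_m^2)}{2c_mc_k}.\tag{6}$$

*Let $m=4$.* Then $w$ is opposite a tip of $P$ and contains $bab$. If $w$ is a $p$-vertex, then $b=a$. The squares around a star then form an antiprism band, closed by a second star. This is N3.

Otherwise $k=l\in\{5,6,7\}$, and the right side of (6) is $c_4$, $0.816$ or $0.882$. So $k=5$ and $d=4$. The star is surrounded by four squares, and these by a ring of four pentagons. The inner vertices of the ring contain two pentagons, so they are not $p$-vertices. The hole is therefore a square tile. This is N7.

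*Let $m=5$.* Label $P$ as $t,v,w,w',v'$, where $t$ is a tip. Neither $w$ nor $w'$ is a tip, so $ww'$ borders a regular tile. If $w$ were a $p$-vertex, $P$ would supply its letter $b$. Then $b=a$, and $w'$ would be a vertex of the same kind. The pentagon across $ww'$ would have two tips with $pap$ between them, which is excluded.

So $w$ is $aba_l$, and the same holds for the other pentagon next to $p$ at $v$. If $k=4$, the far vertex of the square at $v$ contains $a_lba_l$, which is too much. The remaining pairs $(k,l)$ are
$$(5,6),\ (5,7),\ (5,8),\ (5,9),\ (6,6),\ (6,7),\ (7,6).$$
For these, (6) gives $0.618,\ 0.694,\ 0.746,\ 0.782,\ 0.645,\ 0.717,\ 0.663$. None is a $c_d$.

*Let $m=6$ or $7$.* Then $k\le5$. If $w$ is $aba_l$, the triple $(m,k,l)$ is $(6,4,l)$ with $7\le l\le11$, or $(6,5,7)$, $(7,4,8)$ or $(7,4,9)$. For these, (6) gives $0.509,\ 0.577,\ 0.625,\ 0.661,\ 0.687,\ 0.555,\ 0.466,\ 0.518$. None is a $c_d$.

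So $w$ is always $apab$, and the neighbours of $P$ repeat the pattern star, star, $k$-gon. Hence $m=6$. Regarding stars as vertices and hexagons as edges gives the map $\{k,d\}$. So $d=3$, and this is N5.

## 5. Tilings with twisted edges

Call a vertex *twisted* if it contains $\mu$ and $\delta$, and *plain* if it contains $\mu$ but not $\delta$.

**Lemma 3.** *We have $\beta<180<\mu+\delta$. Every twisted vertex is $\mu\delta^k$ with $k\ge2$, or $\mu\delta^ke$ with $k\ge1$ and $e$ regular.*

*Proof.* A twisted vertex has more $\mu$ than $\beta$. By counting, some vertex has more $\beta$ than $\mu$. If $\beta\ge180$, that vertex would have degree 2. So $\beta<180<\mu+\delta$, and a twisted vertex has at most one regular letter. By Lemma 1, it remains to exclude a twisted vertex containing $\mu\mu$.

Such a vertex has one $\delta$, and it gives $\mu<\beta$. By counting, some vertex is $\delta^d$ or contains $\mu\delta\delta$. In either case (2) gives $\beta>\delta$ and $\beta>120$.

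Two fans at our vertex are adjacent. The $x$-edge between them ends at a vertex containing $\beta\beta$. The remainder $\eta=360-2\beta$ there is smaller than each of $120,\beta,\mu,\delta$. So it is the angle of a square or pentagon $P$. All letters now exceed 90, and our twisted vertex is $\mu\mu\delta$.

The two adjacent vertices of $P$ are $\eta\mu\theta$, where $\theta=2\beta-\mu>\beta$ is regular. If $P$ is a square, its far vertex contains $\theta\eta\theta$, which is too much. If $P$ is a pentagon, its far side has remainder $\mu$ at both ends. So $\mu$ is also a regular angle, and $\mu>a_5$ gives $\mu>120>\delta$. The $y$-edge at $\eta\mu\theta$ ends at a vertex containing $\delta\delta$. That vertex has at most three letters, so its angle sum is less than $2\mu+\delta=360$, a contradiction. ∎

Call $\mu\delta^k$ *closed* and $\mu\delta^ke$ *open*, and call $k$ the *weight*. Such a vertex lies on two twisted edges and on $k-1$ other $y$-edges, its *spokes*. Spokes end at plain vertices. The twisted edges form disjoint cycles $v_0v_1\cdots$, along which the angles $\delta$ lie alternately on the left and on the right.

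The kites with $\delta$ at $v_i$ form a *row*. The two outer angles $\gamma$ of the row lie at $v_{i\pm1}$, and the others lie at the ends of the spokes. The *flanks* of a kite are the two letters adjacent to its $\beta$. Along a side that ends at a closed vertex, the flank is $\beta$. Along a side that ends at an open vertex, it is the regular letter of that vertex.

### 5.1. A cycle whose weights are all 1

Its vertices are $\mu\delta a$ for one regular angle $a$, and $\beta>a$ by (2). Each kite along the cycle has flanks $a,a$, which leave a remainder below 90. A non-zero remainder would contain $\mu$ and give $\delta>2a>180$. Then no vertex could have more $\delta$ than $\mu$, contrary to counting.

So $\beta=360-2a$ and $a<120$, and there is a ring on each side of the cycle. By Lemma 2 it consists of pentagons enclosing a regular $n$-gon $\Pi$ with angle $\beta$, where $6\le n\le9$.

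Suppose $\Pi$ is not a tile. Then a kite inside $\Pi$ borders a side of $\Pi$, so some corner contains $\mu$. That vertex has two regular letters, so it is plain. Thus $\beta-\mu=\delta-a\ge0$. The $y$-edge there ends at $\delta^3$ or at a vertex containing $\mu\delta\delta$.

In the first case the corner has remainder $120-a\in(0,12)$, smaller than every letter. In the second case $\delta=a$ and $\mu=\beta=a_n$. Then (3) gives $\delta=720/n$, which does not lie in $(108,120)$. So $\Pi$ is a tile on both sides, and we have (B).

### 5.2. Conventions for the remaining cases

From now on every twisted cycle has a vertex of weight at least 2. Put $M=360-\mu$. Then
$$\beta>M-\delta\ge M/2\ge\delta.\tag{7}$$
In particular, $e<\beta$ at every open vertex.

If $\delta\le90$, no vertex contains both $\beta$ and $\mu$. Its remainder would be non-zero by Lemma 1, and less than $\delta$ by (2). But $\beta$, $\mu$ and all regular angles exceed $\delta$. This remark applies in particular when $\mu\ge180$.

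### 5.3. The case $\mu=180$

Here $\beta>90$, so no hemisphere borders a kite, and every plain vertex is $\mu\mu$. Some vertex therefore contains $\beta\beta$. So $\beta<135$, and $\delta>45$ by (7).

Some regular tile borders a kite, so an open vertex exists and $\delta<90$. A vertex of weight at least 2 must then be $\mu\delta^3$, with $\delta=60$. The middle kite of its row has flanks $\beta,\beta$. So $\beta=120$, contrary to (7).

### 5.4. The case $\mu>180$

Every plain vertex is a *tip* $\mu a$, where $a=a_m=M$. Along a side that ends at a tip, the flank is $a$.

**Suppose an open vertex exists.** Then $\beta>90$, so the flanks of every kite sum to $360-\beta$. On the cycle of that vertex, some open vertex $v_0$ is adjacent to a vertex $v_1$ of weight at least 2. Write $e_i$ for the regular letter at $v_i$. One kite at $v_1$ has flanks $e_0,a$, and $e_0<a$. Hence no kite has flanks $a,a$, and all weights are at most 2.

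A closed vertex would give $a=2\delta$ and $e_0\le a/2<90$. So all twisted vertices are open. If $v_0$ had weight 1, its kite would have flank sum $e_1+e_{-1}<e_0+a$. So $v_0$ has weight 2. With $b=e_0$ we obtain
$$b=a-2\delta,\qquad \beta+a+b=360,\qquad b<\min(a,\beta).$$

The regular tile at $v_0$ is thus a square or pentagon, and its two adjacent vertices are $\beta ab$. For a square, the far vertex is $aba$, so $\beta=a$. For a pentagon, the far side borders a regular tile with angle $\beta$. In both cases $\beta=a_l$ for some $l$. Either $b=a_4$ and $m=l\in\{5,6,7\}$, or $b=a_5$ and $\{m,l\}$ is $\{6\}$ or $\{6,7\}$.

By (4), $\cos\frac\delta2=2c_mc_l-\cos\frac b2$. By (1), the five values are $0.691,\ 0.833,\ 0.931,\ 0.936,\ 0.979$. But $a<135$ and $b>90$ give $\delta<22.5$, so $\cos\frac\delta2>0.98$. This is a contradiction.

**Suppose all twisted vertices are closed.** They have a common weight $k\ge2$, with $\delta=a/k$ and $\beta>a(1-1/k)$. Every kite has a tip. So at each vertex the letters $\beta$ come in blocks $\beta$ or $\beta\beta$, bounded by letters $a$. Blocks $\beta\beta$ do occur. Since $2\beta>a>90$, a vertex with such a block has one of three types.

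*Type $a\beta\beta a\beta$.* The bound on $\beta$ forces $k=2$ and $3.5a<360$. The kite of the single $\beta$ has two tips, so its $\delta$ lies at a vertex $\delta^d$. But $d=720/a$ lies strictly between 7 and 8.

*Type $a\beta\beta a$.* Here $\beta=180-a$ and $a<120$. If $k=2$, the $m$-gons on one side of a cycle form a ring. This contradicts the second row of Lemma 2.

If $k\ge3$, then $a<108$, so $m=4$. Let $s$ be our vertex and $wsts'$ a square at it, with tip $t$. The kite along $ts'$ is an inner kite of its row, so $s'$ is $a\beta a\beta$. Then $s'w$ borders a kite, and $w$ contains $\mu$. But $w$ also contains $aa$, which is too much.

*Type $a\beta\beta$.* If $k\ge3$, an inner kite of a row has flanks $a,a$. The remainder $180-3a/2<45$ must vanish, so $a=\beta=120$ and $m\le5$. Then (4) gives $\delta\ge72$, contrary to $\delta\le a/3$.

So $k=2$, and the kites along a cycle are bordered on each side by a single $m$-gon, with $m$ even. By Section 3, $m\ne4$. This is (Z).

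### 5.5. The case $\mu<180$

By (7), $\beta>90$. An open vertex of weight at least 2 gives
$$\delta<\beta-e<90,\qquad \beta>M-\delta\ge(M+e)/2>90+e/2>135.\tag{8}$$
A closed vertex leads to a vertex containing $\beta\beta$. Its remainder $\eta=360-2\beta$ is less than $\mu$, so it is a single letter, either $\beta$ or regular. Hence a closed vertex gives $\mu>\eta>90$ and $\beta<135$.

In both situations $\mu>90$. So no reflex tile borders a kite, and every $\beta$-vertex and every plain vertex has exactly three letters.

**No closed vertex.** Then (8) applies. No vertex contains $\beta\beta$ or $\beta\mu$, so all flanks are regular. Let $P$ be the regular tile, with angle $e$, at any open vertex. Its two adjacent vertices are $\beta ef$ with $f$ regular. If $P$ were a square, its far vertex $fef$ would give $f=\beta$ and $e<90$.

So always $e>108$. By (8), $\beta>144$, so $e+f<216$ and $f=a_4$. Thus $e=360-\beta-a_4$ is the same at all twisted vertices, and all weights are at least 2. If $e>120$, then (8) gives $e+f<210$, which is impossible. So $P$ is a pentagon.

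Let $C$ be the tile across its far side. At both ends of that side, $C$ contributes a letter of size $\beta$. If $C$ is a kite, this gives $\mu=\beta$.

If $C$ is regular, consider one of the two squares next to $P$. Its neighbours, in order, are a kite, $P$, $C$ and a regular tile $P'$. The edge it shares with $P'$ has third letter $\mu$ at one end and the angle of $C$ at the other. Again $\mu=\beta$.

So the two regular letters at every $\beta$-vertex and at every plain vertex have sum $a_4+a_5$. Along a row, the flanks therefore read $a_5,a_4;\ a_5,a_4;\ \dots;\ a_5,a_4$. But the last flank must be $e=a_5$, a contradiction.

**A closed vertex exists.** Then $\beta<135$, so by (8) all open vertices have weight 1. Closed vertices have a common weight $k$. By (7), $135>180(1-1/k)$, so $k\le3$.

*Let $k=3$.* Then $120<2\delta<\beta<135$, $\mu>157.5$ and $\eta<120$. So $\eta$ is the angle of a square or pentagon $P$. Open vertices have $e=2\delta\ne\eta$. Hence the two vertices of $P$ adjacent to $\beta\beta\eta$ are plain. They are $\mu\eta f$, where $f<112.5$ is regular.

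If $P$ is a square, its far vertex gives $f=\mu$, which is false. So $P$ is a pentagon, $f<94.5$ is the angle of a square, and the far side of $P$ borders a regular tile with angle $\mu$. Go round the square from $\mu\eta f$, starting along its side on $P$. The third vertex contains $f$ and the regular angle $\mu$. Its remainder $\eta$ is regular, since $\eta<\beta<\mu$. The fourth vertex is then $f\eta\beta$. This gives $\beta=\mu$, which is false.

*Let $k=2$.* Then $M=2\delta$, and open vertices have $e=\delta$. Let $v_0$ be closed, and let $u$ be the end of its spoke. Each kite in the row of $v_0$ has outer flank $\beta$ or $\delta$, according as the corresponding vertex $v_{\pm1}$ is closed or open. Its inner flank $f$ is therefore $\eta$ or $360-\beta-\delta$, and $\eta\le f<\mu$.

The tile supplying $f$ contributes $f$ at $u$ if it is regular, and $\mu>f$ if it is a kite. The two contributions at $u$ sum to $2\delta$. Hence $\delta\ge\eta$, with equality only if both $v_{\pm1}$ are closed. In particular $\eta<\beta$, so $\eta<120$ and $\eta$ is regular.

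In fact $\delta=\eta$. If both $v_{\pm1}$ are closed, then $u$ is $\mu\eta\eta$, which gives this. If $v_1$, say, is open, its kite has flanks $\beta$ and $\eta\ne\beta$. Then $v_2$ is open, and again $\eta=\delta$.

So the neighbours of a closed vertex on its cycle are closed, and the whole cycle is closed. The tiles with angle $a=\eta<120$ form a ring, and
$$(\beta,\mu,\delta)=(180-a/2,\ 360-2a,\ a).$$
This contradicts the third row of Lemma 2, and completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

The dihedral members of our list correspond to the labels of [1] as follows.

| This paper | [1] |
|---|---|
| (R), with all $2d$-gons of $4.4.2d$, $4.6.6$ or $5.6.6$ cut | EM3, P1, P2 |
| (F) | the maps of the canonical seeds of P1, P2 |
| (H) | the subdivided square pyramid |
| D1, D2 | P7, P8 |
| N1 with $(j,d)=(2,4)$ or $j\ge3$ | P3, P4 |
| N2 | EM1, P5 |
| N3, N4, (Z) | EM2, P6, EM4 |

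The only other dihedral members are N1 with $j=2$, $d\ne4$, and N6 with $d=5$. Their numbers of tiles distinguish them from all tilings listed in [1]. This proves Corollary 2.

Both omissions arise in the proof of [1, Proposition 4.3], in the case with vertices $\alpha\gamma^2$ and $\alpha^2\beta$. The list of underlying maps there omits the prisms other than the cube. Also, divisibility of $m$ by 3 is deduced before the vertex $\alpha^3$ has been excluded.

Outside (R), the non-dihedral tilings are D3 (two), D4 (one), D5 (two), N5 (two), N6 with $d\ne5$ (five), N7 (one) and (B) (four). These 17 tilings each use two regular polygons. A tiling in (R) uses at most three. This proves Corollary 3. ∎
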